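\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the phase transition for focusing NLS]
{A short proof of the phase transition for the focusing Schr\"odinger Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

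\begin{abstract}
Tolomeo and Weber proved that the Gibbs measure of the focusing nonlinear
Schr\"odinger equation on a long circle collapses onto a soliton when the
coupling is strong, and converges to the Ornstein--Uhlenbeck measure when the
coupling is weak. We give a short proof of their full theorem. Both phases are
read off from one inequality, obtained by coupling the Gibbs measure to the free
field through Talagrand's transport inequality and truncating the difference of
the two fields at the height of the free one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the infinite volume limit of the Gibbs measures that
Lebowitz, Rose and Speer \cite{LRS} attached to the one-dimensional focusing
nonlinear Schr\"odinger equation. On the torus $L\T=\R/L\Z$, $L\ge1$, these are
\begin{equation}\label{rho}
d\rho_L(u)=\frac1{Z_L}\,e^{V(u)}\,\1_{\{M(u)\le \NN L\}}\,d\mu_L(u),
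\end{equation}
where
\[
V(u)=\frac{\beta}{L^\gamma}\int_{L\T}|u|^p,\qquad M(u)=\int|u|^2,
\]
and $\mu_L$ is the complex Gaussian measure with covariance
$(\alpha-\partial_x^2)^{-1}$. Its analogue on $\R$ is the Ornstein--Uhlenbeck
measure $\mu_{OU}$. Functions on $L\T$ are identified with periodic functions on
$\R$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Tolomeo--Weber {\cite[Theorem 1.1]{TW}}]\label{thm:main}
Let $2<p<6$ and $\alpha,\beta,\NN>0$. The following hold as $L\to\infty$, in the
sense of weak convergence of probability measures on $\mathcal D'(\R)$.
\begin{itemize}
\item[\textup{(i)}] \textup{(supercritical case)} If $\gamma<\frac p2-1$, then
$\rho_L\to\delta_0$. Moreover, for the rescaled Schwartz function $Q_L$ and the
norm $\|\cdot\|_*$ defined in \eqref{QL}, and for every $\delta>0$,
\[
\rho_L\Big(\inf_{x_0,\theta}\big\|u-e^{i\theta}Q_L(\cdot-x_0)\big\|_*>\delta\Big)\to0 .
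\]
The soliton $Q_L(\cdot-x_0)$, with $x_0$ uniform on $L\T$, tends to $0$ in
law.\footnote{This is how we read the assertion of \cite{TW} that the soliton
tends to $0$ in distribution. If the centre is pinned at the origin, then
$Q_L\to0$ locally uniformly on $\R\setminus\{0\}$, but by \eqref{QL} its integral
over a period is of order $(L/\kappa)^{1/2}$, which need not tend to $0$.}
\item[\textup{(ii)}] \textup{(critical case, strong nonlinearity)} If
$\gamma=\frac p2-1$, there is $\beta_1=\beta_1(\alpha,p,\NN)$ such that
$\mu_{OU}$ is not a limit point of $\rho_L$ for any $\beta>\beta_1$.
\item[\textup{(iii)}] \textup{(critical case, weak nonlinearity)} If
$\gamma=\frac p2-1$ and $\NN>\frac1{2\sqrt\alpha}$, there is
$\beta_0=\beta_0(\alpha,p,\NN)>0$ such that $\rho_L\to\mu_{OU}$ for all
$\beta<\beta_0$.
\item[\textup{(iv)}] \textup{(subcritical case)} If $\gamma>\frac p2-1$ and
$\NN>\frac1{2\sqrt\alpha}$, then $\rho_L\to\mu_{OU}$.
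\end{itemize}
\end{theorem}

The question of a phase transition was raised in \cite{LRS}. For $p=4$ and
$\gamma=0$, the infinite volume limit was taken up by McKean \cite{McK} and
determined by Rider \cite{Rid}, who found the collapse in (i). The critical
scaling, and the transition that occurs there, are due to \cite{TW}. Since then,
Seong and Sosoe \cite{SS} have identified the fluctuations around the soliton in
Rider's setting. For lattice models in dimension at least three, see
\cite{DKK,KR}. We know of no proof of the whole of Theorem \ref{thm:main} other
than the original one, which rests on the stochastic control formula of Bou\'e
and Dupuis \cite{BD}.

\subsection{The measure and the coupling inequality}
As in \cite{TW}, $\mu_L$ is the law of
\begin{equation}\label{series}
\ph(x)=\sum_{k\in\Z}\frac{g_k}{\sqrt{\alpha+\xi_k^2}}\frac{e^{i\xi_kx}}{\sqrt L},
\qquad \xi_k=\frac{2\pi k}L,
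\end{equation}
where the $g_k$ are independent standard complex Gaussians.\footnote{We take
$\E|g_k|^2=1$, which is the convention behind the threshold
$\frac1{2\sqrt\alpha}$; see \cite[Appendix B]{TW}. Taking $\E|g_k|^2=2$ puts a
factor $\frac12$ in the formal density, and amounts to multiplying the field by
$\sqrt2$ and replacing $(\beta,\NN)$ by $(2^{p/2}\beta,\NN/2)$. Some statements
in \cite{TW} also have $\beta/p$ in place of $\beta$.} Its formal density is
$\exp(-\|u\|_\alpha^2)$, where $\|u\|_\alpha^2=\int|u'|^2+\alpha\int|u|^2$. We
combine $\beta$ and $\gamma$ into the single parameter
\begin{equation}\label{kappa}
\kappa=\big(\beta L^{\frac p2-1-\gamma}\big)^{\frac2{6-p}},
\end{equation}
so that, for fixed $p,\alpha,\NN$, the measure $\rho_L$ depends only on
$(\kappa,L)$.

Talagrand's inequality \cite{Tal} gives a coupling of $u\sim\rho_L$ and
$\ph\sim\mu_L$ for which $h=u-\ph$ satisfies
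$\log Z_L+\E\|h\|_\alpha^2\le\E V(u)$. One would like to replace $V(u)$ by
$V(h)$ and be left with a deterministic problem. The obstacle is that $h$ does
not inherit the mass constraint, since $M(\ph)$ is itself of order $L$. We
therefore use
\begin{equation}\label{v}
v=\big(|h|-\|\ph\|_{L^\infty}\big)_+\frac h{|h|}
\qquad(v=0\text{ where }h=0).
\end{equation}
This function has no more mass than $u$, no more kinetic energy than $h$, and
nearly the potential energy of $u$. The outcome, proved in Proposition
\ref{prop:key}, is
\begin{equation}\label{key}
\log Z_L+\E\|h\|_\alpha^2\le(1+\eps)\,\E V(v)+C_\eps(\kappa^2L)^{\frac{6-p}4}.
\end{equation}
For large $\kappa$, this forces $v$ to be almost a minimiser of the energy. For
small $\kappa$, it forces $h$ to be locally small.

The tools are classical. Talagrand's inequality is a close relative of the
Bou\'e--Dupuis formula \cite{Leh}, and its dual form is the bound by non-adapted
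drifts in \cite[Proposition A.2]{TW}. Comparing processes through entropy and
couplings goes back to Marton \cite{Mar}. Transport inequalities were applied to
Schr\"odinger Gibbs measures on a fixed torus in \cite{Blo}, and to the
comparison of the $O(N)$ model with a free field in \cite{DS}. The map \eqref{v}
is soft thresholding, and the bound $|v|\le|u|$ is the shrinkage property
exploited by Donoho \cite{Don}. On the lattice, Chatterjee \cite{Cha} also
separates soliton from radiation by amplitude. What we add is the observation
that \eqref{v} and \eqref{key} settle all four regimes.

\subsection{Supercritical and strongly nonlinear critical cases}
Let
\[
\HH(w)=\int|w'|^2-\int|w|^p,\qquad
R_m(x)=m\cosh\Big(\tfrac{p-2}2\,m^{\frac{p-2}2}x\Big)^{-\frac2{p-2}}\quad(m>0).
\]
Since $M(R_m)=m^{\frac{6-p}2}M(R_1)$, there is a unique $m_*$ with
$M(R_{m_*})=\NN$. Set $Q=R_{m_*}\in\mathcal S(\R)$ and $A=\HH(Q)$. By Lemma
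\ref{lem:line}, $A<0$, and $Q$ is the unique minimiser of $\HH$ on $\{M\le\NN\}$
up to translation and phase. For $u$ on $L\T$, define
\[
\ell=\kappa L,\qquad \wt u(y)=\ell^{-\frac12}u(y/\kappa)\quad(y\in\ell\T).
\]
The choice \eqref{kappa} gives
\begin{equation}\label{scaling}
M(u)=LM(\wt u),\qquad \int|u'|^2=\kappa^2L\int|\wt u'|^2,\qquad
V(u)=\kappa^2L\int|\wt u|^p.
\end{equation}
The soliton and the norm in Theorem \ref{thm:main} are
\begin{equation}\label{QL}
Q_L(x)=\ell^{\frac12}Q(\kappa x)\quad\big(|x|\le\tfrac L2\big),\qquad
\|u\|_*=\max\big(\|\wt u\|_{L^2},\|\wt u\|_{L^\infty}\big).
\end{equation}
As $Q$ is even, $Q_L\in H^1(L\T)$.

\begin{theorem}[Strong coupling]\label{thm:strong}
Let $2<p<6$ and $\alpha,\NN,\delta>0$. As $\kappa\to\infty$, uniformly in
$L\ge1$,
\begin{gather}
\frac{\log Z_L}{\kappa^2L}\to-A,\label{free}\\
\rho_L\Big(\inf_{x_0,\theta}\big\|u-e^{i\theta}Q_L(\cdot-x_0)\big\|_*>\delta\Big)\to0,
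\label{conc}\\
\int|u(0)|\,d\rho_L(u)\to0.\label{triv}
\end{gather}
\end{theorem}

This also covers the refined statements
\cite[Theorems 1.3 and 1.4, Corollary 1.5]{TW}, with concentration in
$L^2\cap L^\infty$ rather than $L^2\cap L^q$, $q<\infty$. The proof needs no
adapted approximation of the free field, no random mollification and no profile
decomposition.

\subsection{Weakly nonlinear critical and subcritical cases}
Here we obtain a rate.

\begin{theorem}[Weak coupling]\label{thm:weak}
Let $2<p<6$, $\alpha>0$ and $\NN>\frac1{2\sqrt\alpha}$. There are
$\kappa_0,L_0,C>0$, depending only on $p,\alpha,\NN$, with the following
property. If $0\le\kappa\le\kappa_0$, $L\ge L_0$, $K\ge1$, and $F:C(\R)\to\R$ is
bounded and satisfies $|F(u_1)-F(u_2)|\le\sup_{[-K,K]}|u_1-u_2|$, then
\begin{equation}\label{rate}
\Big|\int F\,d\rho_L-\int F\,d\mu_L\Big|\le CK^{\frac12}L^{-\frac{p-2}8}.
\end{equation}
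Consequently, if $L\to\infty$ with $\kappa\le\kappa_0$, then $\rho_L\to\mu_{OU}$
weakly on $C(\R)$ with the topology of locally uniform convergence.
\end{theorem}

The last assertion is \cite[Theorem 1.6]{TW}. Its proof there takes eight
lemmas, which switch off the interaction on a mesoscopic interval, localise the
optimal drifts and modify the mass cutoff. With a coupling at hand, none of these
steps is needed.

\subsection{Structure of the paper}
Section \ref{sec:prelim} is deterministic, and treats the truncation and the
stability of $Q$. Section \ref{sec:key} proves \eqref{key}. Section
\ref{sec:strong} proves Theorem \ref{thm:strong} and parts (i), (ii) of Theorem
\ref{thm:main}. Section \ref{sec:weak} proves Theorem \ref{thm:weak} and parts
(iii), (iv). Two short appendices contain the facts about $\mu_L$ that we use.
Apart from textbook material, the only result taken without proof is Talagrand's
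inequality in $\R^d$.

\section{Preliminaries}\label{sec:prelim}

Constants, including those implicit in $\les$, may depend on $p,\alpha,\NN$. Any
further dependence is shown by a subscript. On an interval or torus of length at
least $1$,
\begin{equation}\label{agmon}
\|f\|_{L^\infty}^2\le\int|f|^2+2\int|f||f'|\les\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}
Since $\int|f|^p\le\|f\|_{L^\infty}^{p-2}\|f\|_{L^2}^2$ and $p<6$, it follows that
\begin{equation}\label{gn}
\int|f|^p\les\|f\|_{L^2}^{\frac{p+2}2}\|f\|_{H^1}^{\frac{p-2}2}
\le\|f\|_{L^2}^{p-2}\|f\|_{H^1}^2.
\end{equation}
If $M(w)\le\NN$, the first bound and Young's inequality give
$2\int|w|^p\le\int|w'|^2+C$, because $\frac{p-2}2<2$. Equivalently,
\begin{equation}\label{coercive}
\int|w|^p\le\HH(w)+C,\qquad \int|w'|^2\le2\HH(w)+C.
\end{equation}

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
Let $u,\ph\in C(L\T)$ satisfy $M(u)\le\NN L$ and $h=u-\ph\in H^1(L\T)$. Let
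$s=\|\ph\|_{L^\infty}$, and define $v$ by \eqref{v}. Then
\begin{equation}\label{vprop}
M(v)\le\NN L,\qquad \|v\|_\alpha\le\|h\|_\alpha,\qquad \|u-v\|_{L^\infty}\le2s,
\end{equation}
and, for every $\eps>0$,
\begin{equation}\label{vpot}
\int|u|^p\le(1+\eps)\int|v|^p+C_\eps Ls^{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
The continuous map $z\mapsto(|z|-s)_+z/|z|$ vanishes for $|z|\le s$. For $|z|>s$,
its differential has singular values $1$ and $1-s/|z|$. It is therefore
$1$-Lipschitz, so $v\in H^1$, $|v|\le|h|$ and $|v'|\le|h'|$. From $|h|\le|u|+s$
we get $|v|\le|u|$, and from $|h-v|\le s$ we get $|u-v|\le2s$. This proves
\eqref{vprop}. Finally, $b=|u|-|v|$ satisfies $0\le b\le\min(|u|,2s)$, so
\[
|u|^p\le(1+\eps)|v|^p+C_\eps b^p\le(1+\eps)|v|^p+C_\eps(2s)^{p-2}|u|^2 .
\]
Integrating gives \eqref{vpot}.
\end{proof}

\subsection{The deterministic variational problem}
This subsection is needed only in Section \ref{sec:strong}. On the line, the
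stability of $Q$ is due to Cazenave and Lions \cite{CL}. We prove the version we
need by completing a square, in the manner of Sz.-Nagy \cite{Nag} and Bogomolny
\cite{Bog}. For $0\le r\le m$, let
\[
W_m(r)=m^{p-2}r^2-r^p\ge0 .
\]
On the line or on a torus, if $M(w)\le\NN$ and $m=\|w\|_{L^\infty}$, then
\begin{equation}\label{G}
\HH(w)\ge\mathcal G(w):=\int\big(|w'|^2+W_m(|w|)\big)-\NN m^{p-2}.
\end{equation}
Unlike $\HH$, the functional $\mathcal G$ has a nonnegative integrand.

\begin{lemma}\label{lem:line}
Let $w\in H^1(\R)$ satisfy $M(w)\le\NN$ and $w(0)=\|w\|_{L^\infty}$. Then
$\mathcal G(w)\ge A$, with equality only for $w=Q$. Moreover, $A<0$.
\end{lemma}

\begin{proof}
Let $r=|w|$ and $m=r(0)$. Since $r$ vanishes at infinity, the chain rule gives
$\int2\sgn(x)\,r'\sqrt{W_m(r)}\,dx=-4\int_0^m\sqrt{W_m}$. Hence
\begin{equation}\label{square}
\mathcal G(w)=\Phi(m)+\int\big(|w'|^2-|r'|^2\big)
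+\int\Big(r'+\sgn(x)\sqrt{W_m(r)}\Big)^2,
\end{equation}
where $\Phi(m)=4\int_0^m\sqrt{W_m}-\NN m^{p-2}$. Both integrands in
\eqref{square} are nonnegative.

By direct differentiation, $R_t'=-\sgn(x)\sqrt{W_t(R_t)}$. Thus \eqref{square}
gives $A=\mathcal G(Q)=\Phi(m_*)$, and a change of variables gives
$M(R_t)=2\int_0^tz^2W_t(z)^{-1/2}dz$. Now
\[
\sqrt{W_m(z)}=\int_z^m\partial_t\sqrt{W_t(z)}\,dt
=\frac{p-2}2\int_z^m\frac{t^{p-3}z^2}{\sqrt{W_t(z)}}\,dt ,
\]
so Tonelli's theorem yields
\[
\Phi(m)=(p-2)\int_0^mt^{p-3}\big(M(R_t)-\NN\big)\,dt .
\]
The integrand has the sign of $t-m_*$. Therefore $m_*$ is the unique minimum
point of $\Phi$ on $[0,\infty)$. This proves $\mathcal G(w)\ge A$ and
$A<\Phi(0)=0$.

If equality holds, then $m=m_*$ and both integrands in \eqref{square} vanish
almost everywhere. In particular $r$ is monotone on each half-line, so
$\{r=m_*\}$ is an interval $[a,b]\ni0$. Separating variables in
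$r'=-\sgn(x)\sqrt{W_{m_*}(r)}$ gives $r=Q(\cdot-a)$ to the left of $a$ and
$r=Q(\cdot-b)$ to the right of $b$. Then $M(w)=\NN+(b-a)m_*^2$, which forces
$a=b=0$ and $r=Q>0$. Lastly, $r^2|(w/r)'|^2=|w'|^2-|r'|^2=0$, so $w/r$ is
constant and $w=Q$.
\end{proof}

Since $M(Q)=\NN$, every $f\in L^2(\R)$ with $M(f)\le\NN$ satisfies
\begin{equation}\label{saturate}
\|f-Q\|_{L^2}^2\le2\operatorname{Re}\int Q\,(Q-f)\le2\int Q\,|f-Q| .
\end{equation}
For $w\in C(\ell\T)$, write $I_\ell=[-\frac\ell2,\frac\ell2]$ and
\[
D(w)=\inf_{y,\theta}\big\|e^{-i\theta}w(\cdot+y)\1_{I_\ell}-Q\big\|_{L^\infty(\R)} .
\]

\begin{lemma}\label{lem:torus}
For every $\delta>0$ there are $\eta,\ell_0>0$ such that the following holds for
all $\ell\ge\ell_0$ and all $w\in H^1(\ell\T)$ with $M(w)\le\NN$. One has
$\HH(w)\ge A-\delta$, and if $\HH(w)\le A+\eta$, then $D(w)\le\delta$.
\end{lemma}

\begin{proof}
Arguing by contradiction, it suffices to take $\ell_n\to\infty$ and
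$w_n\in H^1(\ell_n\T)$ with $M(w_n)\le\NN$ and $\limsup\HH(w_n)\le A$, and to show
that $\HH(w_n)\to A$ and $D(w_n)\to0$ along a subsequence.

After a translation and a change of phase, $w_n(0)=\|w_n\|_{L^\infty}$. By
\eqref{coercive}, $\|w_n\|_{H^1(I_{\ell_n})}$ is bounded. Along a subsequence,
$w_n$ therefore converges locally uniformly, and weakly in $H^1$ of each bounded
interval, to some $w\in H^1(\R)$. This limit satisfies $M(w)\le\NN$ and
$w(0)=\|w\|_{L^\infty}=\lim\|w_n\|_{L^\infty}$. As the integrand in \eqref{G} is
nonnegative, we may restrict the integral to $[-K,K]$, let $n\to\infty$, and then
let $K\to\infty$. This gives
\[
A\ge\limsup\HH(w_n)\ge\liminf\HH(w_n)\ge\liminf\mathcal G(w_n)\ge\mathcal G(w).
\]
By Lemma \ref{lem:line}, $w=Q$ and $\HH(w_n)\to A$. By \eqref{saturate} and
dominated convergence, $w_n\1_{I_{\ell_n}}\to Q$ in $L^2(\R)$. Then \eqref{agmon}
shows that $\sup_{I_{\ell_n}}|w_n-Q|\to0$. Since $Q$ vanishes at infinity,
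$D(w_n)\to0$.
\end{proof}

\section{Construction of the measure and of the coupling}\label{sec:key}

The finiteness of $Z_L$ is known from \cite{LRS,Bou}. We recover it on the way to
\eqref{key}.

\begin{proposition}\label{prop:key}
Let $L\ge1$ and $\beta\ge0$. Then $0<Z_L<\infty$, and there is a coupling
$(u,\ph)$ of $\rho_L$ and $\mu_L$ such that $h=u-\ph$ satisfies
$\E\|h\|_\alpha^2<\infty$, and the function $v$ in \eqref{v} satisfies
\eqref{vprop} almost surely and \eqref{key} for every $\eps>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ball}, $Z_L\ge\mu_L(M\le\NN L)>0$. Let
$B\subseteq\{M\le\NN L\}$ be a Borel set with $0<\int_Be^{2V}d\mu_L<\infty$. Put
$Z_B=\int_Be^Vd\mu_L$ and $\nu=Z_B^{-1}e^V\1_B\,\mu_L$. The relative entropy of
$\nu$ with respect to $\mu_L$ is $\int V\,d\nu-\log Z_B<\infty$. By Proposition
\ref{prop:tal}, there is a coupling $(u,\ph)$ of $\nu$ and $\mu_L$ with
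\[
\log Z_B+\E\|h\|_\alpha^2\le\E V(u)<\infty .
\]
Lemma \ref{lem:trunc} thus applies almost surely. Since $p-2<4$, Lemma
\ref{lem:gff} gives $\E\|\ph\|_{L^\infty}^{p-2}\les L^{\frac{p-2}4}$. Moreover
$\beta L^{1-\gamma}L^{\frac{p-2}4}=(\kappa^2L)^{\frac{6-p}4}$. So \eqref{vpot}
yields
\begin{equation}\label{keyB}
\log Z_B+\E\|h\|_\alpha^2\le(1+\eps)\,\E V(v)+C_\eps(\kappa^2L)^{\frac{6-p}4}.
\end{equation}

It remains to check that $B=\{M\le\NN L\}$ is admissible. For fixed $L$ and
$\beta$, the first bound in \eqref{gn} shows that $2V(v)-\|v\|_\alpha^2$ is
bounded above on $\{M\le\NN L\}$. Hence \eqref{keyB}, with $\eps=1$ and
$B=\{M\le\NN L,\ V\le n\}$, bounds $Z_B$ uniformly for large $n$. By monotone
convergence, $Z_L<\infty$. The same holds with $2\beta$ in place of $\beta$, as
required.
\end{proof}

\section{Supercritical and strongly nonlinear critical cases}\label{sec:strong}

Until the end of the proof of Theorem \ref{thm:strong}, limits are taken along an
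arbitrary sequence of pairs $(\kappa,L)$ with $\kappa\to\infty$ and $L\ge1$. Note
that $\ell=\kappa L\to\infty$. The lower bound on $Z_L$ uses the standard
Cameron--Martin shift of a symmetric set, as in \cite{Bor}.

\begin{proposition}\label{prop:lower}
We have $\liminf(\kappa^2L)^{-1}\log Z_L\ge-A$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. Let $q=(1-\eps)Q_L$ and $B=\{M\le\eps^2\NN L\}$, so that
$q+B\subseteq\{M\le\NN L\}$. By the Cameron--Martin formula,
\[
Z_L\ge\int_B\exp\Big(V(q+\ph)-\|q\|_\alpha^2
-2\operatorname{Re}\langle\ph,q\rangle_\alpha\Big)\,d\mu_L(\ph),
\]
where $\langle\ph,q\rangle_\alpha$ is the Paley--Wiener integral. The measure
$\mu_L(\,\cdot\mid B)$ is invariant under $\ph\mapsto-\ph$. Under this measure,
$\langle\ph,q\rangle_\alpha$ therefore has mean zero, and $V(q+\ph)$ has mean at
least $V(q)$ by convexity. Jensen's inequality, Lemma \ref{lem:ball} and
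\eqref{scaling} give
\begin{align*}
\log Z_L&\ge V(q)-\|q\|_\alpha^2+\log\mu_L(B)\\
&\ge\kappa^2L\Big((1-\eps)^p\int_{I_\ell}Q^p-\int_\R|Q'|^2\Big)-C_\eps L .
\end{align*}
Divide by $\kappa^2L$, pass to the limit, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $u,\ph,v$ from Proposition \ref{prop:key}, and note that $M(\wt v)\le\NN$.
Divide \eqref{key} by $\kappa^2L$, and use $\|h\|_\alpha^2\ge\int|v'|^2$,
\eqref{scaling} and \eqref{coercive}. For fixed $\eps\in(0,1)$, we obtain
\begin{equation}\label{upper}
\begin{aligned}
\frac{\log Z_L}{\kappa^2L}
&\le-\E\,\HH(\wt v)+\eps\,\E\int|\wt v|^p+C_\eps(\kappa^2L)^{-\frac{p-2}4}\\
&\le-(1-\eps)\,\E\,\HH(\wt v)+C\eps+o(1).
\end{aligned}
\end{equation}
Comparing with Proposition \ref{prop:lower} and letting $\eps\to0$ gives
$\limsup\E\,\HH(\wt v)\le A$. On the other hand, Lemma \ref{lem:torus} gives
$\HH(\wt v)\ge A-o(1)$ with a deterministic error. Therefore
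\begin{equation}\label{L1}
\E\,|\HH(\wt v)-A|\to0 .
\end{equation}
Now \eqref{free} follows from \eqref{upper}, \eqref{L1} and Proposition
\ref{prop:lower}.

By \eqref{L1} and Lemma \ref{lem:torus}, $D(\wt v)\to0$ in probability. By
\eqref{vprop} and Lemma \ref{lem:gff},
\[
\E\|\wt u-\wt v\|_{L^\infty}\le2\ell^{-\frac12}\,\E\|\ph\|_{L^\infty}
\les\kappa^{-\frac12}L^{-\frac14}\to0 ,
\]
so $D(\wt u)\to0$ in probability as well. Since $M(\wt u)\le\NN$,
\eqref{saturate} gives
\[
\inf_{x_0,\theta}\big\|u-e^{i\theta}Q_L(\cdot-x_0)\big\|_*
\le D(\wt u)+\big(2\|Q\|_{L^1}D(\wt u)\big)^{\frac12},
\]
which proves \eqref{conc}.

Finally, we have
\begin{equation}\label{QL1}
\frac1L\int_{L\T}Q_L\le\ell^{-\frac12}\|Q\|_{L^1}\to0 .
\end{equation}
By Cauchy--Schwarz, $\frac1L\int_{L\T}|f|\le\|\wt f\|_{L^2}$ for every $f$. So
$\frac1L\int_{L\T}|u|$ is bounded by $\sqrt\NN$, and it tends to $0$ in
probability by \eqref{conc} and \eqref{QL1}. Its expectation therefore tends to
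$0$. By translation invariance of $\rho_L$, this expectation equals $\E|u(0)|$,
which proves \eqref{triv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(i)} and \textup{(ii)}]
In case (i), $\kappa\to\infty$ as $L\to\infty$, so \eqref{conc} holds. By
\eqref{triv} and translation invariance, $\E\int_{-K}^K|u|\to0$ for every $K$.
Thus $u\to0$ in law in $L^1_{\mathrm{loc}}(\R)$, and hence in $\mathcal D'(\R)$.
By \eqref{QL1}, the same argument applies to $Q_L(\cdot-x_0)$ with $x_0$ uniform.

In case (ii), $\kappa=\beta^{\frac2{6-p}}$. Fix a nonzero $\psi\in C_c^\infty(\R)$.
The function $F(u)=\min(1,|\langle u,\psi\rangle|)$ is bounded and continuous on
$\mathcal D'(\R)$, and $c=\int F\,d\mu_{OU}>0$. By \eqref{triv}, there is
$\beta_1$ such that, for all $\beta>\beta_1$ and $L\ge1$,
\[
\int F\,d\rho_L\le\|\psi\|_{L^1}\int|u(0)|\,d\rho_L\le\frac c2 .
\]
So $\mu_{OU}$ is not a limit point of $\rho_L$.
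\end{proof}

\section{Subcritical and weakly nonlinear critical cases}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Markov's inequality and Lemma \ref{lem:gff},
\begin{equation}\label{Zlow}
Z_L\ge\mu_L(M\le\NN L)\ge1-\frac{\E|\ph(0)|^2}{\NN}
\longrightarrow1-\frac1{2\sqrt\alpha\,\NN}>0 .
\end{equation}
Hence $\log Z_L\ge-C$ for $L\ge L_0$. Take $u,\ph,h,v$ from Proposition
\ref{prop:key}. By \eqref{gn} and \eqref{vprop},
\[
V(v)\les\beta L^{-\gamma}L^{\frac{p-2}2}\|v\|_\alpha^2
\le\kappa^{\frac{6-p}2}\|h\|_\alpha^2 .
\]
Choose $\kappa_0$ so that this gives $V(v)\le\frac14\|h\|_\alpha^2$ for
$\kappa\le\kappa_0$. Then, in \eqref{key} with $\eps=1$, the term $2\E V(v)$ is
absorbed by the left-hand side, and
\[
\E\|h\|_\alpha^2\les L^{\frac{6-p}4}.
\]

Both $\rho_L$ and $\mu_L$ are translation invariant. Hence, for every $y$,
\[
\Big|\int F\,d\rho_L-\int F\,d\mu_L\Big|^2
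=\big|\E\big[F(u(\cdot+y))-F(\ph(\cdot+y))\big]\big|^2
\le\E\sup_{[y-K,y+K]}|h|^2 .
\]
By \eqref{agmon}, the supremum is at most
$C\int_{y-K}^{y+K}(|h'|^2+\alpha|h|^2)$. Averaging over $y\in[0,L]$, we get
\[
\Big|\int F\,d\rho_L-\int F\,d\mu_L\Big|^2\les\frac KL\,\E\|h\|_\alpha^2
\les KL^{-\frac{p-2}4},
\]
which is \eqref{rate}.

By Lemma \ref{lem:gff}, it follows that $\int F\,d\rho_L\to\int F\,d\mu_{OU}$ for
every $K$ and every bounded Lipschitz function $F$ on $C([-K,K])$. So the laws of
the restrictions to each $[-K,K]$ converge weakly. This is weak convergence on
$C(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(iii)} and \textup{(iv)}]
In case (iii), $\kappa\le\kappa_0$ whenever $\beta<\beta_0:=\kappa_0^{(6-p)/2}$.
In case (iv), $\kappa\to0$ as $L\to\infty$. Theorem \ref{thm:weak} applies in both
cases, and $C(\R)$ embeds continuously in $\mathcal D'(\R)$.
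\end{proof}

\begin{remark}
The hypothesis on $\NN$ entered only through \eqref{Zlow}. If
$\NN=\frac1{2\sqrt\alpha}$, then $M(\ph)=\sum_k|g_k|^2/(\alpha+\xi_k^2)$ has mean
$\NN L+o(1)$ by \eqref{green}, variance of order $L$, and bounded weights.
Lyapunov's central limit theorem then gives $\mu_L(M\le\NN L)\to\frac12$. Thus
(iii) and (iv) also hold at this endpoint.
\end{remark}

\appendix

\section{Talagrand's inequality for the free field}

For probability measures $\nu\ll\mu$, let
$\Ent(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$. Talagrand's inequality
\cite{Tal} states that if $\mu$ is the standard Gaussian measure on $\R^d$, then
$\nu$ and $\mu$ admit a coupling $(X,Y)$ with $\E|X-Y|^2\le2\Ent(\nu|\mu)$. Its
extension to Wiener space is well known \cite{FU}. We include the deduction in our
setting.

\begin{proposition}\label{prop:tal}
Let $\nu$ be a probability measure on $C(L\T)$ with $\Ent(\nu|\mu_L)<\infty$.
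Then $\nu$ and $\mu_L$ admit a coupling $(u,\ph)$ with
$\E\|u-\ph\|_\alpha^2\le\Ent(\nu|\mu_L)$.
\end{proposition}

\begin{proof}
Let $P_n$ be the projection onto the Fourier modes $|k|\le n$. In the standard
Gaussian coordinates $\sqrt2\operatorname{Re}g_k$, $\sqrt2\operatorname{Im}g_k$ on
its range, the squared Euclidean norm is $2\|\cdot\|_\alpha^2$. Taking marginals
does not increase relative entropy. So we may couple the two projected measures by
Talagrand's inequality, and sample the rest of each field from its conditional
law, to get a coupling $\pi_n$ of $\nu$ and $\mu_L$ with
\[
\int\|P_j(u-\ph)\|_\alpha^2\,d\pi_n\le\Ent(\nu|\mu_L)\qquad\text{for all }j\le n .
\]
The $\pi_n$ have fixed marginals, so they are tight. The integrand is continuous
and nonnegative, so any weak limit point is a coupling that satisfies the same
bound for every $j$. Now let $j\to\infty$.
\end{proof}

\section{The free field on a large torus}

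Throughout, $\ph$ has law $\mu_L$ and $L\ge1$.

\begin{lemma}\label{lem:gff}
The measure $\mu_L$ is carried by $C(L\T)$, and $\E\|\ph\|_{L^\infty}^4\les L$. As
$L\to\infty$, $\E|\ph(0)|^2\to\frac1{2\sqrt\alpha}$ and $\mu_L\to\mu_{OU}$ weakly
on $C(\R)$.
\end{lemma}

\begin{proof}
By \eqref{series}, $\E[\ph(x)\ph(y)]=0$ and
$\E[\ph(x)\overline{\ph(y)}]=G_L(x-y)$, where $G_L$ is the periodic Green function
of $\alpha-\partial_x^2$:
\begin{equation}\label{green}
G_L(x)=\frac{\cosh\big(\sqrt\alpha\,(L/2-|x|)\big)}{2\sqrt\alpha\,\sinh(\sqrt\alpha\,L/2)},
\qquad|x|\le\tfrac L2 .
\end{equation}
Since $G_L(0)\les1$ and $|G_L'|\le\frac12$, we have $\E|\ph(0)|^4\les1$ and
$\E|\ph(x)-\ph(y)|^4\les|x-y|^2$. Kolmogorov's criterion gives continuity,
tightness of $(\mu_L)$ on $C(\R)$, and $\E\sup_{[0,1]}|\ph|^4\les1$. Covering
$L\T$ by $\lceil L\rceil$ unit intervals gives $\E\|\ph\|_{L^\infty}^4\les L$.
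Finally, $G_L(x)\to e^{-\sqrt\alpha|x|}/(2\sqrt\alpha)$, which is the covariance of
$\mu_{OU}$.
\end{proof}

\begin{lemma}\label{lem:ball}
For every $\delta>0$, we have $\mu_L(M\le\delta L)\ge e^{-C_\delta L}$.
\end{lemma}

\begin{proof}
The $|g_k|^2$ are independent exponential variables of mean $1$. So for $t>0$,
\begin{align*}
-\log\E e^{-tM(\ph)}&=\sum_{k\in\Z}\log\Big(1+\frac t{\alpha+\xi_k^2}\Big)\\
&\le\log\Big(1+\frac t\alpha\Big)+\frac L{2\pi}\int_\R\log\Big(1+\frac t{\xi^2}\Big)d\xi
=\log\Big(1+\frac t\alpha\Big)+L\sqrt t .
\end{align*}
Choose $t=t(\delta,\alpha)$ with $\log(1+t/\alpha)+\sqrt t+\log2\le t\delta$. Then
\[
2e^{-t\delta L}\le\E e^{-tM(\ph)}\le\mu_L(M\le\delta L)+e^{-t\delta L}. \qedhere
\]
\end{proof}

\end{document}
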